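\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\crn}{\mathrm{cr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{observation}{Observation}

\begin{document}

\title{Crossing Minimization in Perturbed Cycles by Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A closed polygon may run along the same segment many times. Fulek and T\'oth
proved that if it never doubles back, then the least number of crossings in an
arbitrarily small perturbation can be computed efficiently. We give a short
proof of their theorem, with the same time bounds. The edges along each segment
are sorted once, lexicographically, by their turning angles read alternately
forward and backward. Two subpaths that travel together can then cross only at
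the middle of their common part, and winding numbers show that no crossing can
be saved. The proof works directly from the metric definition of a perturbation.
\keywords{map approximation \and crossing number \and lexicographic order}
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G$ be a cycle, viewed as a topological space, and let $\varphi:G\to\R^2$
be a continuous map that takes each edge to a polygonal arc. As
in~\cite{FT18}, we treat bends as vertices, so each edge is mapped linearly
onto a segment. Different segments may cross, overlap, or coincide. A vertex is
a \textbf{spur} if the segments of its two edges overlap. It is a \textbf{fork}
if its image lies in the relative interior of the segment of some edge.

A continuous map $\psi:G\to\R^2$ is a \textbf{drawing} if it is injective apart
from finitely many \textbf{crossings}, at each of which the interiors of
exactly two edges meet. We write $\crn(\varphi)$ for the least $c$ such that
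there are drawings with $c$ crossings arbitrarily close to $\varphi$ in the
uniform norm $\|\cdot\|$. We give a new proof of the main theorem of Fulek and
T\'oth~\cite[Theorem~1]{FT18}. Running times refer to the real RAM.

\begin{theorem}\label{thm:cycle}
Let $G$ be a cycle on $n$ vertices, and let $\varphi:G\to\R^2$ be a piecewise
linear map without spurs whose image is a plane graph on $m$ vertices (the
images of the vertices of $G$ and the points where segments cross). One can
compute $\crn(\varphi)$
\begin{enumerate}
\item in $O((m+n)\log(m+n))$ time if there are no forks, and
\item in $O(mn\log(mn))$ time in general.
\end{enumerate}
\end{theorem}

Fulek and T\'oth also show that the problem is NP-complete when spurs are
allowed. That is a separate result, which we do not revisit.

The proof in~\cite{FT18} first passes to a normal form for perturbations. It
then rewrites the instance by cluster and pipe expansions until the underlying
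graph is a cycle. This calls for an invariance proof for each operation, a
potential function, a proof that a suitable pipe is always available, and a
dynamic data structure with an amortized analysis. We need none of these steps.
We write down an optimal drawing by a single sorting rule,
formula~\eqref{eq:key}, and count its crossings. The only lemma common to both
proofs is the folklore bound for curves in an annulus, which we reprove in a
few lines.

\medskip\noindent\textbf{Related previous work.}
The closest work is~\cite{FT18}; our description follows the arXiv version.
Dubois~\cite{Dub24} adapts that algorithm to several closed walks on a surface
and uses it as a subroutine. He also observes that the crossings of a given
perturbation can be counted in near-linear time.

Several of our ingredients are well known. Birman and Series~\cite{BS84} and
Cohen and Lustig~\cite{CL87} detect and count crossings of curves on surfaces
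by comparing one-sided infinite words lexicographically. The principle that a
maximal common subpath accounts for at most one crossing comes from this line
of work, and it underlies the quadratic algorithm of Despr\'e and
Lazarus~\cite{DL19}. Ordering paths by following them until they part is used
in edge bundling~\cite{BHNP12}, and for equally directed strands in curve
counting~\cite{Par26,Tor26}. Minc's derivative~\cite{Min97,Sko03} shortens all
common subpaths from both ends at once, and our rule may be seen as a static
counterpart of that process. Lemma~\ref{lem:run} is the usual degree argument
from the theory of approximation by embeddings (cf.~\cite{RS98}). What is new
here, to our knowledge, is the use of a two-sided key. It gives one total order
on all edges along a segment, whichever way they are traversed, and this order
is already optimal.

\medskip\noindent\textbf{Organization.}
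Sec.~\ref{sec:prelim} describes how $\varphi$ meets itself and which crossings
are unavoidable. Sec.~\ref{sec:cycles} presents the drawing and proves
Theorem~\ref{thm:cycle}, and Sec.~\ref{sec:con} closes with a question. The
Appendix recalls the proof of a textbook fact about strings.

\section{Preliminaries}
\label{sec:prelim}

Until the last paragraph of Sec.~\ref{sec:cycles}, the map $\varphi$ has
neither spurs nor forks. We identify $G$ with $\R/n\Z$, with vertices at the
integers and edges $e_i=[i-1,i]$ for $i=1,\ldots,n$. In the terminology
of~\cite{FT18}, the images of the vertices are \textbf{clusters} and the images
of the edges are \textbf{pipes}. As there are no spurs, $\varphi$ is locally
injective. As there are no forks, no cluster lies in the interior of a pipe,
and hence two pipes that overlap are equal. Distinct pipes may cross.

Let $p$ be the least positive integer with $\varphi(s+p)=\varphi(s)$ for all
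$s$. Then $\varphi$ traces the same closed polygon $k=n/p$ times.

\medskip\noindent\textbf{Runs.}
Consider the following subsets of the torus $G\times G$:
\[
Z=\{(s,t):\varphi(s)=\varphi(t)\},\qquad P=\{(s,t):t-s\in p\Z\}.
\]

\begin{lemma}\label{lem:structure}
The set $Z$ is the disjoint union of $P$ and finitely many \textbf{runs}, each
of which is a point or a segment of slope $\pm1$ with integer endpoints.
\end{lemma}
\begin{proof}
The intersection of $Z$ with a square $e_i\times e_j$ is empty, a point, or one
diagonal. If two such diagonals of opposite slopes shared a corner $(i,j)$,
then $i$ or $j$ would be a spur. So every component of $Z$ is a point, a
segment as claimed, or a closed line $t=d\pm s$ with $d\in\Z$. A line $t=d-s$
is impossible because $\varphi$ is injective near $d/2$. A line $t=d+s$ lies in
$Z$ exactly when $p$ divides $d$.
\qed\end{proof}

Thus a run records two subpaths of $G$ that meet, travel together, and part.
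Fix $\delta>0$ so small that the closed $\delta$-neighborhoods $N(P)$ and
$N(R)$, over all runs $R$, are pairwise disjoint, and each $N(R)$ is a
topological disk.

\medskip\noindent\textbf{Two Types of Unavoidable Crossings.}
For a continuous map $\psi:G\to\R^2$, put
\[
X(\psi)=\{(s,t):s\neq t,\ \psi(s)=\psi(t)\}.
\]
A drawing $\psi$ has $|X(\psi)|/2$ crossings. Call a continuous map $\psi$
\textbf{close} if $\|\psi-\varphi\|<\eps$, where $\eps>0$ depends only on
$\varphi$ and $\delta$ and is small enough for the next two proofs.

\begin{lemma}\label{lem:run}
Let $R$ be a run. Suppose that for some close polygonal drawing $\psi$, the set
$X(\psi)\cap N(R)$ is a single point, at which two straight pieces of $\psi$
cross transversally. Then $X(\chi)\cap N(R)\neq\emptyset$ for every close map
$\chi$.
\end{lemma}
\begin{proof}
Write $F_\chi(s,t)=\chi(s)-\chi(t)$. The boundary $\partial N(R)$ avoids $Z$,
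so we may assume $|F_\varphi|>2\eps$ on it. For every close $\chi$, the
restriction of $F_\chi$ to $\partial N(R)$ is then linearly homotopic to that
of $F_\varphi$ in $\R^2\setminus\{0\}$. Hence its winding number about $0$ does
not depend on $\chi$. For $\chi=\psi$ this number is $\pm1$, since $F_\psi$ has
exactly one zero in the disk $N(R)$ and is an invertible affine map near it.
Therefore every $F_\chi$ has a zero $(s,t)\in N(R)$. Here $s\neq t$, because
$N(R)$ avoids $P$.
\qed\end{proof}

The second bound comes from a folklore fact about the annulus;
see~\cite[Lemma~1.12]{HS85}. It is needed only when $k>1$.

\begin{lemma}\label{lem:period}
Every close map $\chi$ satisfies $|X(\chi)\cap N(P)|\geq 2(k-1)$.
\end{lemma}
\begin{proof}
A closed curve in an annulus that identifies only $c<\infty$ unordered pairs of
parameters winds at most $c+1$ times around the annulus. For $c=0$ this follows
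from the Jordan curve theorem. For $c>0$, split the curve at one such pair into
two closed curves. Together they identify at most $c-1$ pairs, and winding
numbers add, so induction applies.

Now surround each of $\varphi(e_1),\ldots,\varphi(e_p)$ by a thin trapezoid,
and glue cyclically consecutive trapezoids along the angle bisector at their
common vertex. Since there are no spurs, this gives a local homeomorphism
$\Gamma$ from the annulus $A=(\R/p\Z)\times(-1,1)$ to the plane with
$\Gamma(s,0)=\varphi(s)$. By compactness, there is $\eta\in(0,\delta/2)$ such
that, for every $s\in G$, the map $\Gamma$ is injective on the open disk
$B_s\subset A$ of radius $\eta$ about $(s,0)$. Then
$(s,a)\mapsto(s,\Gamma(a))$ maps $\{(s,a):a\in B_s\}$ homeomorphically onto an
open neighborhood of the graph of $\varphi$. For small $\eps$, this
neighborhood contains the graph of $\chi$. So $\chi=\Gamma\circ\tilde\chi$ for
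a continuous map $\tilde\chi:G\to A$ with $\tilde\chi(s)\in B_s$.

Like $s\mapsto(s,0)$, the curve $\tilde\chi$ winds $k$ times around $A$, so it
identifies at least $k-1$ pairs $\{s,t\}$. For each of them $\chi(s)=\chi(t)$,
and $t-s$ is within $2\eta<\delta$ of $p\Z$. Thus both $(s,t)$ and $(t,s)$ lie
in $X(\chi)\cap N(P)$.
\qed\end{proof}

\section{Cycles without Spurs}
\label{sec:cycles}

We construct a drawing that meets both lower bounds. Let
$\theta_i\in(-\pi,\pi)$ be the turning angle of $\varphi$ at vertex $i$, with
left turns positive and indices taken modulo $n$. Reversing the direction of
travel negates every turning angle and exchanges left and right.

Direct each pipe arbitrarily. The \textbf{key} of an edge lists the turning
angles alternately ahead of it and behind it, as seen in the direction of its
pipe, and ends with a tie-breaker:
\begin{equation}\label{eq:key}
\kappa(e_i)=
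\begin{cases}
\phantom{-}(\theta_i,\theta_{i-1},\ \theta_{i+1},\theta_{i-2},\ \ldots,\
 \theta_{i+n-1},\theta_{i-n},\ i),\\
-(\theta_{i-1},\theta_i,\ \theta_{i-2},\theta_{i+1},\ \ldots,\
 \theta_{i-n},\theta_{i+n-1},\ i).
\end{cases}
\end{equation}
The first line applies if the pipe is directed from $\varphi(i-1)$ to
$\varphi(i)$, and the second line otherwise. For small $\rho>0$, we define a
map $\psi_\rho$ as follows.

\begin{quote}\textsf{SortedDrawing}$(\rho)$.
(1) Center a disk of radius $\rho$ at every cluster.
(2) For every edge, draw a \textbf{strand}: a segment parallel to its pipe, at
distance less than $\rho^2$ from it, that spans the gap between the disks at
the two ends. Within a pipe, place the strands from left to right in
lexicographically decreasing order of their keys.
(3) For every vertex $i$, join the strands of its two edges by a \textbf{chord}
of the disk at $\varphi(i)$.
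(4) Let $\psi_\rho$ map $[i-\rho,i+\rho]$ linearly onto this chord, and
$[i-1+\rho,i-\rho]$ linearly onto the strand of $e_i$.
\end{quote}

We choose the distances in step~(2) generically, so that no three pieces are
concurrent and no vertex lies on a crossing. Then $\psi_\rho$ is a drawing, and
$\|\psi_\rho-\varphi\|\to0$ as $\rho\to0$. Its crossings are transversal and of
two kinds. The strands of $e_i$ and $e_j$ cross exactly when their pipes do,
and the resulting point of $X(\psi_\rho)$ tends to a one-point run in the
interior of $e_i\times e_j$. The chords of $i$ and $j$ may cross when
$(i,j)\in Z$, and the resulting point tends to $(i,j)$. In particular, for
small $\rho$ the sets $N(P)$ and $N(R)$ cover $X(\psi_\rho)$.

\begin{observation}\label{obs:chords}
Follow two strands of one pipe into the disk at either end, the first strand
being to the left of the second. Their chords are disjoint if the first has the
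larger turning angle there, or if the angles are equal and the first is still
on the left in the next pipe.
\end{observation}

Indeed, in both cases the clockwise order on the boundary of the disk is: entry
of the second, entry of the first, exit of the first, exit of the second.

\begin{lemma}\label{lem:once}
For small $\rho$, the set $X(\psi_\rho)$ has at most one point in $N(R)$ for
each run $R$, and at most $2(k-1)$ points in $N(P)$.
\end{lemma}
\begin{proof}
A one-point run involves a single pair of strands or chords, and these cross at
most once. Any other run has consecutive integer points
$(a_0,b_0),\ldots,(a_\ell,b_\ell)$ with $1\leq\ell<n$. Travel along the two
paths $(a_0,\ldots,a_\ell)$ and $(b_0,\ldots,b_\ell)$ of $G$ in this order, and
let $\alpha_h$ and $\beta_h$ be the turning angles at $a_h$ and $b_h$ for this
direction of travel. Then $\alpha_h=\beta_h$ for $0<h<\ell$. On the other hand,
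$\alpha_0\neq\beta_0$ and $\alpha_\ell\neq\beta_\ell$, as otherwise the two
edges beyond that end would share a pipe and the run would be longer.

For $1\leq h\leq\ell$, put $\sigma_h=1$ if the strand of $a_{h-1}a_h$ is to the
left of the strand of $b_{h-1}b_h$ in the direction of travel, and
$\sigma_h=-1$ otherwise. Put also
\[
\sigma_0=\sgn(\alpha_0-\beta_0),\qquad
\sigma_{\ell+1}=\sgn(\alpha_\ell-\beta_\ell).
\]
By Observation~\ref{obs:chords}, applied in the reverse direction when $h=0$,
the chords of $a_h$ and $b_h$ can cross only if $\sigma_h\neq\sigma_{h+1}$.

If the $h$-th pipe points in the direction of travel, the key of $a_{h-1}a_h$
is $(\alpha_h,\alpha_{h-1},\alpha_{h+1},\alpha_{h-2},\ldots)$. If not, the key
is $-(\alpha_{h-1},\alpha_h,\alpha_{h-2},\alpha_{h+1},\ldots)$, and the minus
sign cancels the exchange of left and right. The same holds for $b_{h-1}b_h$
with $\beta$ in place of $\alpha$. In either case, the two keys first differ at
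an end of the run that is nearest to the $h$-th pipe. Hence
\[
\sigma_h=\sigma_0\ \text{ for } h<\tfrac{\ell+1}{2},\qquad
\sigma_h=\sigma_{\ell+1}\ \text{ for } h>\tfrac{\ell+1}{2},
\]
and $\sigma_h\in\{\sigma_0,\sigma_{\ell+1}\}$ for $h=\frac{\ell+1}{2}$. The
sequence $\sigma_0,\ldots,\sigma_{\ell+1}$ thus changes sign at most once,
which proves the first claim.

For the second claim, let $i,j\in\{1,\ldots,n\}$ be distinct and congruent
modulo $p$. The edges $e_i$ and $e_j$ traverse one pipe in the same direction,
and their keys differ only in the last entry. So, looking along the orientation
of $G$, the edge with the larger index is on the left. Unless $n\in\{i,j\}$,
the edges $e_{i+1}$ and $e_{j+1}$ keep this order, and the chords of $i$ and
$j$ are disjoint by Observation~\ref{obs:chords}. This leaves $2(k-1)$ ordered
pairs $(i,j)$.
\qed\end{proof}

\noindent\textbf{Main Algorithm.}
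The number of crossings of $\psi_\rho$ can be read off from the sorted orders,
without choosing $\rho$ or computing any coordinates of the drawing.

\begin{quote}\textbf{Algorithm~1.}
(1) Sort the edges in every pipe by their keys.
(2) Count the pairs of chords whose endpoints alternate around a disk.
(3) Count the pairs of edges whose pipes cross.
(4) Return the sum of the two counts.
\end{quote}

\begin{lemma}\label{lem:correct}
The output of Algorithm~1 is $\crn(\varphi)$.
\end{lemma}
\begin{proof}
For all small $\rho$, the drawing $\psi_\rho$ is close and the output is its
number of crossings. As $\psi_\rho\to\varphi$, the output is at least
$\crn(\varphi)$. Let $r$ be the number of runs $R$ for which $N(R)$ meets
$X(\psi_\rho)$. By Lemmas~\ref{lem:run}, \ref{lem:period},
and~\ref{lem:once}, every close drawing $\chi$ satisfies
\[
|X(\chi)|\ \geq\ r+2(k-1)\ \geq\ |X(\psi_\rho)|.
\]
So the output is also at most $\crn(\varphi)$.
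\qed\end{proof}

\noindent\textbf{Running Time.}
We use two textbook tools.
\begin{itemize}
\item[(T1)] A string of length $L$ over an ordered alphabet can be preprocessed
in $O(L\log L)$ time so that the length of the longest common prefix of any two
of its suffixes can be found in $O(1)$ time; see~\cite[Sec.~9.1]{Gus97} or the
Appendix.
\item[(T2)] Given $n$ segments, no two of which overlap, a line sweep reports
their $I$ intersection points, each with the segments through it, in
$O((n+I)\log n)$ time~\cite[Theorem~2.4]{BCKO08}.
\end{itemize}

\begin{lemma}\label{lem:time}
Algorithm~1 takes $O((m+n)\log n)$ time.
\end{lemma}
\begin{proof}
The clusters, the pipes, and the cyclic order of the pipes at each cluster are
found by sorting, in $O(n\log n)$ time. Two turning angles can be compared in
$O(1)$ time using dot and cross products.

For step~(1), take the string
$\theta_1\cdots\theta_n\theta_1\cdots\theta_n$, its reversal, and the negatives
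of both. Concatenate these four into a string $S$ of length $8n$, and
apply~(T1). The angles in the odd positions of a key form a substring of $S$,
and so do those in the even positions. Two queries therefore locate the first
difference between two keys, and the keys are never written out. Any
$O(n\log n)$ comparison sort completes the step.

For step~(2), scan the chord endpoints around each disk once. Keep the chords
seen exactly once in a balanced search tree with subtree sizes, in order of
insertion. At the second endpoint of a chord, add the number of later chords in
the tree to the count, and delete the chord. This counts each alternating pair
once, in $O(n\log n)$ total time.

For step~(3), apply~(T2) to the pipes; here $I\leq m$. Suppose that a reported
point is not a cluster and that the pipes through it carry $w_1,\ldots,w_d$
edges. Then it contributes $\frac12\big((\sum_j w_j)^2-\sum_j w_j^2\big)$
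pairs, which we evaluate in $O(d)$ time.
\qed\end{proof}

Lemmas~\ref{lem:correct} and~\ref{lem:time} prove part~1 of
Theorem~\ref{thm:cycle}.

\medskip\noindent\textbf{Forks.}
For part~2, merge overlapping collinear segments by sorting, and build the
plane graph $\varphi(G)$ by~(T2). Trace each edge of $G$ through this graph,
subdividing it at each of the at most $m$ vertices that it visits. In
$O(mn\log(mn))$ time we obtain a cycle with at most $mn$ vertices and with
neither spurs nor forks, to which we apply Algorithm~1. Its output is also
correct for the original cycle. Indeed, Lemmas~\ref{lem:run}
and~\ref{lem:period} hold for all close continuous maps, regardless of the
subdivision. Moreover, $\psi_\rho$ is injective on every original edge, since
such an edge visits no cluster twice and the pipes no longer cross. So
$\psi_\rho$ is a drawing of the original cycle, and Theorem~\ref{thm:cycle}
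follows.

\section{Conclusions}
\label{sec:con}

An optimal perturbation of a cycle without spurs is given by one rule: two
edges in a pipe are ordered by the nearest place at which their paths part.
Apart from the sweep for crossing pipes, evaluating this rule takes
$O(n\log n)$ time when there are no forks. The larger bound in part~2 of
Theorem~\ref{thm:cycle} arises only because we subdivide edges explicitly. Is
there an equally short argument that handles forks without subdivision, within
the time bound of part~1?

\appendix
\section{Omitted Proof}

For completeness, we recall how (T1) follows from prefix doubling
(cf.~\cite{MM93}). Pad the string with a new smallest symbol. For
$r=0,1,\ldots,\lceil\log_2L\rceil$, rank the substrings of length $2^r$ that
start at the $L$ original positions, giving equal substrings equal ranks. Round
$0$ is a comparison sort. Every later round is a radix sort of pairs of ranks
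from the previous round, and takes $O(L)$ time. The last round sorts the
suffixes.

By comparing ranks for decreasing $r$, and advancing by $2^r$ whenever they
agree, we find the length of the longest common prefix of two distinct suffixes
in $O(\log L)$ time. Do this for the $L-1$ pairs of suffixes that are
consecutive in sorted order. For any two distinct suffixes, the answer is the
minimum of these values over the interval between them. Tabulate the minima of
all intervals whose length is a power of two, in $O(L\log L)$ time. Every
interval is the union of two tabulated ones, so a query takes $O(1)$ time.
\qed

\end{document}
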